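\documentclass[letterpaper,reqno]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Dm{\mathbb{D}}
\newcommand\Rm{\mathbb{R}}
\renewcommand\d{\mathrm{d}}
\newcommand\G{\mathcal{G}}
\newcommand\hG{\widehat{\mathcal{G}}}
\newcommand\hM{\widehat{M}}
\newcommand\Hg{\mathcal{H}_\gamma}
\newcommand\W{\mathcal{W}}
\newcommand\Dd{\dot{\mathcal{D}}'}
\newcommand\fitt{f^{\mathrm{itt}}}
\newcommand\dist{\operatorname{dist}}
\calclayout

\title{Singularly Weighted Tensor Tomography on Simple Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a simple Riemannian manifold of any dimension, with boundary defining function $d$. For every $m\ge0$ and every $\gamma>-1$, we characterize the range of the weighted X-ray transform $I_md^\gamma$ on symmetric $m$-tensors in $L^2(M,d^\gamma)$, and prove a two-sided stability estimate. The range is cut out by moment conditions in a Hilbert space that does not depend on $m$. This space is built from a second-order operator whose symbol comes from the boundary distance function. Both of its exponents, and the interval of values of $\gamma$, are optimal. We also describe the kernel and construct gauge representatives. Kay and Monard had obtained the range for the Euclidean disk and $|\gamma|<1$.
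\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a simple manifold of dimension $N\ge2$: compact, connected and non-trapping, with strictly convex boundary and no conjugate points. Given a smooth boundary defining function $d$ and a number $\gamma>-1$, we consider the transform
\begin{equation}\label{eq:transform}
I_md^\gamma f(c):=\int d^\gamma(c(t))\,f_{c(t)}(\dot c(t),\dots,\dot c(t))\,\d t .
\end{equation}
Here $c$ runs over the maximal unit-speed geodesics of $M$, and $f$ is a symmetric $m$-tensor field, square-integrable against $d^\gamma\d V_g$. The exponent $\gamma$ prescribes how singular, or how small, the integrand is at the boundary. We ask which functions of $c$ arise in this way.

On the Euclidean disk, the case $m=0$ is answered by a singular value decomposition, see Mishra, Monard and Zou \cite{MMZ}. They observe in \cite[Sec.~2.3.1]{MMZ} that for $\gamma\ne0$ the range does not fit the Sobolev scales used for $\gamma=0$. Building on this decomposition and on \cite{Mo}, Kay and Monard \cite{KM} found the range, the kernel and an ``iterated-tt'' representative for tensors of any order on the disk, for $-1<\gamma<1$.

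On simple manifolds, sharp $L^2\to H^{1/2}$ estimates are known for $\gamma=0$. They are due to Assylbekov and Stefanov \cite{AS} for $m\le2$, to Boman and Sharafutdinov \cite{BS} for Euclidean domains, and to Paternain and Salo \cite{PS} in non-positive curvature. The range on smooth tensors over simple surfaces is described in \cite{PU04,PSU15}, and the range on Sobolev tensors over all of $\Rm^N$ in \cite{KS}. Paternain and Zhou \cite{PZ} relate solenoidal injectivity to the existence of first integrals with prescribed moments. Forward mapping properties with weights were obtained by Mazzeo and Monard \cite{MM}. We know of no description of the range of \eqref{eq:transform} on a general simple manifold for $\gamma\ne0$, even for $m=0$.

This article gives one for all simple manifolds, all $m$ and all $\gamma>-1$ (Theorem \ref{thm:range}). On the disk it reduces to the characterization of \cite{KM}, without the restriction $\gamma<1$. The main point is that the weight can be seen in data space. The mixed Hessian of the boundary distance function defines a differential operator $P$ on the manifold of geodesics, and $I_m$ intertwines $P$ with multiplication by $d$, up to an elliptic factor and lower-order terms. A Sobolev scale built on $P$ then takes the place of the singular value decomposition. The orthogonality relations and closed-form inversion formulas of \cite{KM} use the symmetry of the disk, and we do not extend those.

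The next section contains the precise statements and a plan of the proofs.

\section{Statement of main results}

\subsection{Preliminaries and notation}

Let $X$ be the geodesic vector field on $SM$ and $\partial_+SM$ the inward boundary. The latter carries the measure $\mu\,\d\Sigma$ of Santal\'o's formula, where $\mu$ is the cosine of the angle with the normal. We write $\langle u,w\rangle=\int_{\partial_+SM}u\bar w\,\mu\,\d\Sigma$.

Let $S^m=S^m(T^*M)$. We denote by $\d^s$ the symmetrized covariant derivative, by $\delta$ the divergence and by $L$ the symmetric product with $g$. As in \cite{KM}, $L^2_\gamma$ is the $L^2$ space of $d^\gamma\d V_g$, and $H^{1,-\gamma}_0$ is the completion of $C_c^\infty(M^\circ)$ for the norm $\|q\|_{L^2_{-\gamma}}+\|\nabla q\|_{L^2_{-\gamma}}$. For $\gamma>-1$ we have $d^\gamma L^2_\gamma=L^2_{-\gamma}\subset L^1$, so \eqref{eq:transform} defines an element of $L^1(\partial_+SM,\mu\,\d\Sigma)$. Terms $\d^sq$ are absent when $m=0$. The sign $\asymp$ denotes two-sided bounds with constants independent of the functions involved.

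Embed $(M,g)$ in a closed manifold $\hM$ and extend $d$ smoothly, with $d<0$ off $M$. Fix $\epsilon>0$ so small that $M_1=\{d\ge-\epsilon\}$ is simple and the level sets of $d$ in $\{|d|\le\epsilon\}$ are strictly convex. The oriented geodesics through $M_1^\circ$ form the open subset $\G_1=(\partial_+SM_1)^\circ$ of the closed manifold $\hG=\partial SM_1$. Those which meet $M$ form a compact smooth domain $\G\subset\G_1$.

We identify $\G$ with $\partial_+SM$ through the entry vector. This homeomorphism is a diffeomorphism of the interiors and preserves the Santal\'o measures. At $\partial\G$ we always use the smooth structure of $\G_1$, as in \cite{AS}. Data on $\partial_+SM$ are extended by zero to $\hG$. We give $\hG$ a Riemannian metric whose volume is the Santal\'o measure near $\G$.

\subsection{Data space and forward mapping properties}

Parameterize $\G^\circ$ by the endpoints $(x,y)\in\partial M\times\partial M$. Let $\tau(x,y)$ be their distance and $\tau_{xy}=(\partial_{x^i}\partial_{y^j}\tau)$, an invertible matrix. Define a quadratic form on covectors $\zeta=(\zeta_x,\zeta_y)$ by
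\begin{equation}\label{eq:p}
p(\zeta):=-\tau\,\zeta_y^T\,\tau_{xy}^{-1}\,\zeta_x .
\end{equation}
Up to a conformal factor, this is dual to the pseudo-Riemannian metric that Kim and McCann \cite{KMc} attach to the cost $\tau$. On the unit disk, in parallel-beam coordinates $(s,\theta)$, it equals $(1-s^2)\zeta_s^2-\zeta_\theta^2$.

By Lemma \ref{lem:symbol} below, $p$ is smooth up to $\partial\G$. Extend it to a smooth real quadratic form on $T^*\hG$, and let $P$ be a formally self-adjoint differential operator with principal symbol $p$. Put $\Lambda=(1+\nabla^*\nabla)^{1/2}$ and $Q=\Lambda^{-1/2}P\Lambda^{-1/2}$. The operator $Q$ is essentially self-adjoint. For $r,b\in\Rm$, the norm
\begin{equation}\label{eq:norm}
\|u\|_{r,b}:=\big\|(1+Q^2)^{b/2}\Lambda^ru\big\|_{L^2}
\end{equation}
defines a Hilbert space of distributions $H^{r,b}(\hG)$, see Section \ref{sec:scale}. Our data space is
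\[
\Hg:=H^{\frac{1+\gamma}2,-\frac\gamma2}(\hG).
\]
For example, $\mathcal H_0=H^{1/2}$ and $\mathcal H_2=H^{3/2}+PH^{5/2}$. The results hold for every choice of the extensions above.

\begin{proposition}\label{prop:bounded}
For $\gamma>-1$ and $m\ge0$, the operator $I_md^\gamma\colon L^2_\gamma(M;S^m)\to\Hg$ is bounded.
\end{proposition}

\subsection{Tensor field decompositions}

Call a $k$-tensor \emph{tt} if it is trace-free and divergence-free in $M^\circ$. For $k=1$ we only require that it be divergence-free, and for $k=0$ there is no condition.

\begin{theorem}[Gauge representatives]\label{thm:decomp}
Let $\gamma>-1$ and $m\ge1$. Each $f\in L^2_\gamma(M;S^m)$ has unique decompositions
\[
f=d^{-\gamma}\d^sq+f^s=d^{-\gamma}\d^sq'+\fitt,\qquad \fitt=\sum_{0\le j\le m/2}L^j\tilde f_{m-2j},
\]
with $q,q'\in H_0^{1,-\gamma}(M;S^{m-1})$, $\delta f^s=0$, and $\tilde f_k\in L^2_\gamma(M;S^k)$ tt. All terms depend continuously on $f$.
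\end{theorem}

For $m=0$ we set $f^s=\fitt=f$.

\subsection{Range characterization}

Consider the smooth first integrals whose $m$-th moments vanish:
\[
\W_m:=\Big\{w\in C^\infty(SM)\ \Big|\ Xw=0,\ \int_{S_xM}w(x,v)\,v^{\otimes m}\,\d v=0\text{ for all }x\in M\Big\}.
\]

\begin{theorem}[Range characterization]\label{thm:range}
Let $(M,g)$ be simple, $m\ge0$ and $\gamma>-1$. A function $u\in L^1(\partial_+SM,\mu\,\d\Sigma)$ lies in $I_md^\gamma(L^2_\gamma(M;S^m))$ if and only if
\begin{itemize}
\item[(a)] $\langle u,w\rangle=0$ for all $w\in\W_m$, and
\item[(b)] $u\in\Hg$.
\end{itemize}
Moreover, for all $f\in L^2_\gamma(M;S^m)$,
\begin{equation}\label{eq:twosided}
\|I_md^\gamma f\|_{\Hg}\asymp\dist_{L^2_\gamma}(f,\ker I_md^\gamma).
\end{equation}
\end{theorem}

No injectivity is assumed. Condition (a) does not involve $\gamma$, and (b) does not involve $m$. Theorem \ref{thm:general} below gives the corresponding statement on the whole scale $H^{r,b}$.

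The next result makes the conditions explicit in three settings. In the last one, $\psi^{\gamma,\pm}_{n,k}$ ($n\ge0$, $k\in\mathbb Z$) are the orthonormal bases from \cite{KM} of the even and odd parts $L^2_{\gamma,\pm}$ of $L^2(\partial_+S\Dm,\mu^{-2\gamma}\d\Sigma)$. Parity refers to reversing the orientation of geodesics.

\begin{proposition}\label{prop:explicit}
(1) On a simple surface, (a) holds if and only if $u$ has the parity of $m$ and $\langle u,w\rangle=\langle u,\bar w\rangle=0$ for every $w\in C^\infty(\partial SM)$ that is invariant under the scattering relation and has only fiberwise Fourier modes of index $>m$.

(2) On the unit ball of $\Rm^N$, write lines as $y+\Rm v$ with $y\perp v$. Then (a) holds if and only if for each $k\ge0$ there is a polynomial $U_k(\xi,v)$, homogeneous of degree $k$ in $\xi$ and $m$ in $v$, such that
\[
\int_{v^\perp}u(y,v)(y\cdot\xi)^k\,\d y=U_k(\xi,v)\qquad\text{for a.e. }v\in\mathbb S^{N-1}\text{ and all }\xi\perp v.
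\]

(3) On the unit disk with $d=1-|z|^2$, let $u=\sum u_{n,k}\psi_{n,k}^{\gamma,\pm}\in L^2_{\gamma,\pm}$, where $\pm$ is the sign of $(-1)^m$. Then (a) holds if and only if $u_{n,k}=0$ unless $-\lfloor m/2\rfloor\le k\le n+\lceil m/2\rceil$. In that case
\begin{equation}\label{eq:disk}
\|u\|_{\Hg}^2\asymp\sum_{n,k}\frac{(n+1)^{1+\gamma}}{(1+\min(k,n-k)_+)^{\gamma}}\,|u_{n,k}|^2,
\end{equation}
where $t_+=\max(t,0)$ and both sides may be infinite.
\end{proposition}

By \eqref{eq:sigma} below, convergence of the series \eqref{eq:disk} amounts to conditions (b) and (c) in the range theorem of \cite{KM}. That theorem is therefore the case $M=\Dm$, $|\gamma|<1$ of Theorem \ref{thm:range}.

\subsection{Kernel and stability}

Recall that $I_m$ is \emph{s-injective} if every smooth tensor in its kernel is $\d^sq$ with $q$ smooth and $q|_{\partial M}=0$. This is known on simple surfaces \cite{PSU13}, and in any dimension if $m\le1$ or the curvature is non-positive, see \cite{PSU23}. The recent preprint \cite[Theorem 1.1]{TT} states it for all simple manifolds. None of our proofs uses that preprint.

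\begin{theorem}\label{thm:kernel}
Let $\gamma>-1$ and $m\ge0$.

(1) The kernel of $I_md^\gamma$ on $L^2_\gamma(M;S^m)$ consists of the tensors $d^{-\gamma}(\d^sq+h)$, where $q\in H^{1,-\gamma}_0$, and $h$ is smooth, vanishes to infinite order at $\partial M$ and satisfies $I_mh=0$.

(2) If $I_m$ is s-injective, the kernel is $d^{-\gamma}\d^sH_0^{1,-\gamma}(M;S^{m-1})$, and
\[
\|f^s\|_{L^2_\gamma}\asymp\|\fitt\|_{L^2_\gamma}\asymp\|I_md^\gamma f\|_{\Hg}.
\]

(3) If $N=2$, $m\ge2$ and $f\in L^2_\gamma$ is tt, then $\|f\|_{L^2_\gamma}\asymp\|I_md^\gamma f\|_{H^{(1+\gamma)/2}(\hG)}$.
\end{theorem}

Thus the exponent $(1+\gamma)/2$, found in \cite{KM} for tt tensors on the disk, persists on all simple surfaces.

\begin{proposition}[Optimality]\label{prop:sharp}
(1) Let $\gamma>-1$ and let $f$ range over $C_c^\infty(M^\circ;S^m)$. The bound $\|I_md^\gamma f\|_{r,b}\le C\dist(f,\ker I_md^\gamma)$ holds if and only if $r\le\frac{1+\gamma}2$ and $r+b\le\frac12$. The reverse bound holds if and only if $r\ge\frac{1+\gamma}2$ and $r+b\ge\frac12$.

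(2) If $\gamma\le-1$, then $I_md^\gamma$ has no continuous extension from $C_c^\infty(M^\circ;S^m)$ to a map $L^2_\gamma\to\mathcal D'(\G^\circ)$.
\end{proposition}

Taking $b=0$, the best classical Sobolev exponents on $\hG$ are $\min(\frac12,\frac{1+\gamma}2)$ for continuity and $\max(\frac12,\frac{1+\gamma}2)$ for stability. So no space $H^r(\hG)$ can replace $\Hg$ in \eqref{eq:twosided} when $\gamma\neq0$.

\medskip
\noindent{\bf Outline.} Section \ref{sec:scale} develops the spaces $H^{r,b}$ and places $L^2_{-\gamma}$ in such a scale on $\hM$. Section \ref{sec:forward} shows that $I_m$ and its adjoint respect the two scales. Theorems \ref{thm:decomp} and \ref{thm:range} are proved in Sections \ref{sec:decomp} and \ref{sec:range}. Section \ref{sec:kernel} treats the kernel and optimality, and Section \ref{sec:explicit} the explicit range conditions.

\section{A two-parameter Sobolev scale}\label{sec:scale}

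The spaces of this section are of the second-microlocal type introduced by Bony \cite{Bo}. We prove the properties that we need.

\subsection{Definition and calculus}

Fix a closed Riemannian manifold and a smooth real function $\sigma$, homogeneous of degree one, on its cotangent bundle minus the zero section. On each Hermitian bundle let $\Lambda=(1+\nabla^*\nabla)^{1/2}$, and choose a formally self-adjoint classical $Q\in\Psi^1$ with principal symbol $\sigma\,\mathrm{Id}$.

The equation $\partial_tu=iQu$ is symmetric hyperbolic, so its solution group is unitary and preserves $C^\infty$. By \cite[Lemma 2.1]{Ch}, all powers of $Q$ are essentially self-adjoint on $C^\infty$. For $b\ge0$ let $\mathcal D^b$ be the domain of $(1+Q^2)^{b/2}$, and let $\mathcal D^{-b}$ be its dual. Then $C^\infty$ is dense in each $\mathcal D^b$, and $\mathcal D^k=\{u\mid Q^ju\in L^2,\ 0\le j\le k\}$ for $k\in\mathbb N_0$.

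Set $H^{r,b}=\Lambda^{-r}\mathcal D^b$, with the norm \eqref{eq:norm}. Then $H^{r,0}=H^r$, and the dual of $H^{r,b}$ is $H^{-r,-b}$.

\begin{lemma}\label{lem:calculus}
(i) Each $A\in\Psi^l_{1,0}$ is bounded $H^{r,b}\to H^{r-l,b}$. If $A$ is classical with injective principal symbol, then $Au\in H^{r-l,b}$ implies $u\in H^{r,b}$.

(ii) The spaces $H^{r,b}$ form a complex interpolation scale in $(r,b)\in\Rm^2$.

(iii) $u\in H^{r,b+1}$ if and only if $u,Qu\in H^{r,b}$, with equivalent norms.

(iv) $H^{r,b}\subset H^{r',b'}$ if $r'\le r$ and $r'+b'\le r+b$.
\end{lemma}

\begin{proof}
(i) Composing with powers of $\Lambda$, we may take $r=l=0$. Since $\sigma$ is scalar, all iterated commutators of $Q$ with $A$ have order zero. Hence $A$ is bounded on $\mathcal D^k$ for $k\in\mathbb N_0$, and on all $\mathcal D^b$ by duality and interpolation. The second claim follows by applying a left parametrix.

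(ii) The bounds in (i) are uniform for $A=\Lambda^{iy}$, $|y|\le1$. So this group has norm at most $Ce^{C|y|}$ on $\mathcal D^b$. Multiplication by $e^{(z-\theta)^2}\Lambda^{\pm((1-z)r_0+zr_1)}$ therefore carries analytic families for the couple $(H^{r_0,b_0},H^{r_1,b_1})$ to analytic families for $(\mathcal D^{b_0},\mathcal D^{b_1})$, and back. The latter couple interpolates by the spectral theorem.

(iii) For $r=0$ this is the spectral theorem. In general use (i) and $\Lambda^{-r}Q\Lambda^r-Q\in\Psi^0$.

(iv) By (i) and (iii), $H^{r,b}\subset H^{r-1,b+1}$. Iterate, interpolate, and use that the spaces decrease with $b$.
\end{proof}

On $\hG$ we take $\sigma=p(\zeta)/|\zeta|$. On $\hM$ we take $\sigma=d(x)|\xi|$. In the second case $Q-\Lambda d\in\Psi^0$, so (iii) becomes
\begin{equation}\label{eq:step}
F\in H^{r,b+1}(\hM)\iff F\in H^{r,b}(\hM)\ \text{ and }\ d\,F\in H^{r+1,b}(\hM).
\end{equation}
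By induction and duality, for $k\in\mathbb N_0$,
\begin{equation}\label{eq:integer}
H^{r,k}(\hM)=\{F\mid d^jF\in H^{r+j},\ 0\le j\le k\},\qquad H^{k,-k}(\hM)=\sum_{j=0}^kd^jH^{k-j}.
\end{equation}
We write $\Dd$ for the distributions on $\hM$ supported in $M$, and $\dot H^{r,b}=\Dd\cap H^{r,b}(\hM)$.

\subsection{Reflections}

We use finite versions of Seeley's extension operator \cite{Se}. Take collar coordinates $(y,t)\in\partial M\times(-\epsilon,\epsilon)$ with $t=d$, and trivialize bundles along the $t$-lines. A \emph{reflection of order $K$} is an operator
\[
Rw(y,t)=\begin{cases}w(y,t),&t<0,\\ \sum_{j\ge1}c_jw(y,-jt),&t>0,\end{cases}\qquad\text{where }\sum_jc_j(-j)^i=1\text{ for integers }|i|\le K.
\]
The sums are finite, and such $c_j$ exist by Vandermonde's determinant. We apply $R$ to sections with compact support in the collar. Replacing $c_j$ by $-jc_j$ or by $-c_j/j$ gives reflections $R'$, $R''$ of order $K-1$, and
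\begin{equation}\label{eq:commute}
\partial_yR=R\partial_y,\qquad\partial_tR=R'\partial_t,\qquad Rt=tR',\qquad tR=R''t.
\end{equation}

\begin{lemma}\label{lem:reflection}
Let $\chi$ be a cutoff supported in the collar, and let $K$ be large depending on $r,b$. Then $R\chi$ is bounded on $H^{r,b}(\hM)$. For $w$ in this space, $R\chi w=\chi w$ off $M$, and $R\chi w=0$ if $w\in\Dd$.
\end{lemma}

\begin{proof}
For smooth $w$, the derivatives of $Rw$ of order $\le K$ match at $t=0$. So $R\chi$ is bounded on $H^K$. The adjoint for the measure $\d y\,\d t$ is
\[
R^*\varphi=1_{t<0}\Big(\varphi(y,t)+\sum_jc_jj^{-1}\varphi(y,-t/j)\Big),
\]
and the derivatives of order $<K$ of the bracket vanish at $t=0$. So $\chi R^*$ maps $H^K$ boundedly into the $H^K$-closure of $C_c^\infty(\{t<0\})$. Hence $R\chi$ is bounded on $H^s$ for $|s|\le K$, and it annihilates $H^{-K}\cap\Dd$. The identity off $M$ extends by continuity. By \eqref{eq:integer} and the last two identities in \eqref{eq:commute}, $R\chi$ and its adjoint are bounded on $H^{r,k}$ for $k\in\mathbb N_0$ and $K$ large. Duality and interpolation finish the proof.
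\end{proof}

\subsection{Weighted spaces as spaces of supported distributions}

\begin{proposition}\label{prop:weighted}
Let $\gamma>-1$ and $a=\gamma/2$. Extension by zero gives isomorphisms
\[
L^2_{-\gamma}(M)=d^aL^2(M)\cong\dot H^{a,-a},\qquad H_0^{1,-\gamma}(M)\cong\dot H^{a+1,-a}.
\]
\end{proposition}

\begin{proof}
Let $\chi$ be a cutoff in the collar, equal to $1$ near $\partial M$. On $\partial M\times(0,\infty)$ consider
\[
Aw(t)=\frac1t\int_0^tw(s)\,\d s,\qquad A^*w(t)=\int_t^\infty w(s)\,\frac{\d s}s .
\]
By Hardy's inequalities, $A$ is bounded on $t^\lambda L^2$ for $\lambda>-1/2$, and $A^*$ is for $\lambda<1/2$. Fubini's theorem gives $A^*A=A+A^*$, that is, $(1-A^*)(1-A)=1$ on $L^2$.

\emph{The case $a\ge0$.} Fix an integer $k>a$ and a reflection $R$ of high order. By \eqref{eq:integer}, extension by zero maps $d^kL^2(M)$ into $H^{k,-k}$. Conversely, put $\Pi F=(F-R\chi F)|_{M^\circ}$. If $h\in H^{k-j}$, then \eqref{eq:commute} gives
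\[
(1-R)\chi t^jh=t^j(1-R_j)\chi h
\]
for another reflection $R_j$. The section $(1-R_j)\chi h\in H^{k-j}$ is supported in $\{t\ge0\}$, so it lies in $t^{k-j}L^2$ by Hardy's inequality. Thus $\Pi\colon H^{k,-k}\to d^kL^2(M)$ is bounded. Both maps are also bounded on $L^2$, hence between $d^aL^2(M)$ and $H^{a,-a}$ by interpolation. On $\dot H^{a,-a}\subset L^2$ the map $\Pi$ is restriction to $M^\circ$, which proves the claim.

\emph{The case $a=-\theta$, $0<\theta<1/2$.} Restriction maps $H^{-1,1}$ into $d^{-1}L^2(M)$, hence $H^{-\theta,\theta}$ into $d^{-\theta}L^2(M)$. It is injective on $\dot H^{-\theta,\theta}\subset H^{-\theta}$, because no nonzero element of $H^{-\theta}$ is supported in a hypersurface. It remains to bound extension by zero. By duality, we must show that restriction maps $H^{\theta,-\theta}\subset L^2$ boundedly into $d^\theta L^2(M)$.

The map $F\mapsto(1-A)\chi F$ is bounded on $L^2$. It is also bounded from $H^{1,-1}=H^1+d\,L^2$ to $tL^2$, since $(1-A)h=A(t\partial_th)$ for $h\in H^1$. So it is bounded $H^{\theta,-\theta}\to t^\theta L^2$. Applying $1-A^*$, which is bounded on $t^\theta L^2$, we get $\chi F|_{t>0}\in t^\theta L^2$ with the required estimate.

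\emph{The second isomorphism.} By Lemma \ref{lem:calculus}(i), $q\in\dot H^{a+1,-a}$ if and only if $q,\nabla q\in\dot H^{a,-a}$, with equivalent norms. So it suffices to show that $C_c^\infty(M^\circ)$ is dense. Such a $q$ lies in $W^{1,1}(\hM)$ and vanishes off $M$. Therefore $\chi q=tA\partial_t(\chi q)\in t^{a+1}L^2$. If $\eta$ is smooth, zero near $0$ and equal to $1$ on $[1,\infty)$, dominated convergence now gives $\eta(d/h)q\to q$ in the weighted norm as $h\to0$. We conclude by mollifying.
\end{proof}

\section{Forward mapping properties - Proof of Proposition \ref{prop:bounded}}\label{sec:forward}

\subsection{The weight seen from data space}

The space $T_c\G_1$ consists of the normal Jacobi fields along $c$. It carries the symplectic form $\omega(J_1,J_2)=\langle J_1,\dot J_2\rangle-\langle\dot J_1,J_2\rangle$, and we write covectors as $\zeta=\omega(\cdot,J)$. Let $Z=\{(c,x)\in\G_1\times M_1^\circ\mid x\in c\}$, and let $\mathcal C$ be its twisted conormal bundle minus the zero section. A point $(c,\zeta;c(t),\xi)$ lies in $\mathcal C$ when $0\ne\xi\perp\dot c(t)$ and $\zeta(J_1)=\langle\xi,J_1(t)\rangle$ for all $J_1$. Equivalently, $J(t)=0$ and $\dot J(t)=\xi\neq0$.

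\begin{lemma}\label{lem:symbol}
The form $p$ is smooth up to $\partial\G$. For any smooth extension of it,
\[
p(c,\zeta)=e\cdot d(x)\qquad\text{on }\mathcal C,
\]
where $e\in C^\infty(\mathcal C)$ is homogeneous of degree two, and positive wherever $c\in\G$.
\end{lemma}

\begin{proof}
\emph{Step 1: a symplectic formula.} Let $c\in\G^\circ$ enter and leave $M$ at times $t_-<t_+$. As there are no conjugate points, $J=J_-+J_+$ uniquely with $J_\pm(t_\pm)=0$. The field $J_+$ moves the entry point $x$ by some vector $x'$ and fixes $y$. The field $J_-$ moves $y$ by some $y'$ and fixes $x$. Differentiating the first variation formula $\partial_x\tau(x')=-\langle\dot c(t_-),x'\rangle$ in $y$ gives
\[
x'^T\tau_{xy}\,y'=-\langle\dot J_-(t_-),J_+(t_-)\rangle=\omega(J_-,J_+).
\]
Hence $\tau_{xy}$ is invertible, $\zeta_x=-\tau_{xy}y'$ and $\zeta_y=\tau_{xy}^Tx'$. So \eqref{eq:p} reads $p=\tau\,\omega(J_-,J_+)$.

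\emph{Step 2: factorization.} Work in a parallel orthonormal frame of $\dot c^\perp$, chosen locally smoothly in $c\in\G_1$. Let $Y(t)$ be the matrix Jacobi field with $Y=0$, $\dot Y=\mathrm{Id}$ at the initial point on $\partial M_1$. It is invertible in $M_1^\circ$. Let $S(t)$ be a symmetric primitive of $(Y^TY)^{-1}$. The normal Jacobi fields are $J=Y(S\eta-\eta')$ with $\eta,\eta'\in\Rm^{N-1}$, and $\omega(J_1,J_2)=\eta_1\cdot\eta_2'-\eta_1'\cdot\eta_2$. The matrix
\[
W(t_1,t_2)=\frac{S(t_2)-S(t_1)}{t_2-t_1}=\int_0^1\dot S(t_1+s(t_2-t_1))\,\d s
\]
is smooth, positive definite and unchanged when $t_1,t_2$ are swapped. The fields $J_\pm$ have coordinates $(\eta_\pm,S(t_\pm)\eta_\pm)$. Solving for $\eta_\pm$, we find
\begin{equation}\label{eq:pcoords}
p=(S(t_+)\eta-\eta')^T\,W(t_-,t_+)^{-1}\,(\eta'-S(t_-)\eta).
\end{equation}
On $\mathcal C$ we have $\eta'=S(t)\eta$ with $\eta\ne0$, so that
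\begin{equation}\label{eq:pfactor}
p=(t_+-t)(t-t_-)\,\eta^T\mathsf E\,\eta,\qquad\mathsf E=W(t,t_+)W(t_-,t_+)^{-1}W(t_-,t).
\end{equation}

Regard $t_-,t,t_+$ for a moment as independent variables. With $A_1=S(t_+)-S(t)$ and $A_2=S(t)-S(t_-)$, the matrix $\mathsf E$ is, at distinct times, a scalar multiple of
\[
A_1(A_1+A_2)^{-1}A_2=A_1-A_1(A_1+A_2)^{-1}A_1 .
\]
So $\mathsf E$ is always symmetric. It is always invertible, and it equals $\dot S(t)>0$ when the three times agree. By connectedness it is always positive definite. Swapping $t_-$ and $t_+$ transposes $\mathsf E$, and thus leaves it unchanged.

\emph{Step 3: tangent geodesics.} For $c$ near $\partial\G$, strict convexity shows that $d(c(t))$ has a unique, nondegenerate maximum $\rho(c)$. Since $(c,t)\mapsto c(t)$ is a submersion, $\rho$ is a defining function for $\G=\{\rho\ge0\}$. The Morse lemma with parameters gives a change of variable $t=\vartheta(c,s)$, with $\partial_s\vartheta>0$, in which $d(c(t))=\rho-s^2$. Then $t_\pm=\vartheta(c,\pm\sqrt\rho)$. Whitney's theorem on even functions now yields:
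\begin{itemize}
\item[$(*)$] A smooth function of $(c,t_-,t_+)$ and of further parameters, symmetric in $t_\pm$, is smooth up to $\partial\G$ after substituting $t_\pm=t_\pm(c)$.
\end{itemize}
This applies to \eqref{eq:pcoords} and to $\mathsf E$. Next, the quotient $(t_+-t)(t-t_-)/d(c(t))$ is smooth and positive for $c\in\G$. Near a point of tangency it equals
\[
\frac{\vartheta(c,\sqrt\rho)-\vartheta(c,s)}{\sqrt\rho-s}\cdot\frac{\vartheta(c,s)-\vartheta(c,-\sqrt\rho)}{s+\sqrt\rho},
\]
which is positive, smooth and even in $\sqrt\rho$. Elsewhere, numerator and denominator have the same sign and the same simple zeros. By \eqref{eq:pfactor}, the lemma holds over $\G$.

Finally, let $\tilde e$ be a smooth homogeneous extension to $\mathcal C$ of the factor just found. The function $p-\tilde e\,d$ vanishes over $\G$, so it is $O(|\rho|^\infty)$ with all derivatives. Off $\G$ we have $|d|\ge|\rho|$. Hence $(p-\tilde e\,d)/d$, extended by zero over $\G$, is smooth. Adding it to $\tilde e$ gives $e$.
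\end{proof}

By $(*)$, the map $c\mapsto\dot c(\frac{t_-+t_+}2)$ is a smooth section of the projection $SM\to\G$. Consequently,
\begin{equation}\label{eq:firstintegrals}
\text{the smooth first integrals on $SM$ are exactly the pullbacks of functions in }C^\infty(\hG).
\end{equation}

\subsection{Continuity on the scales}

From now on $I_m$ also denotes the transform of $M_1$, acting on compactly supported distributions in $M_1^\circ$. Its adjoint is $I_m^*w(x)=\int_{S_xM_1}w\,v^{\otimes m}\d v$. If $F\in\Dd$, then $I_mF$ is supported in $\G$. Also $I_m\d^sq=0$ for $q\in\Dd$, by approximation with elements of $C_c^\infty(M_1^\circ)$.

\begin{proposition}\label{prop:forward}
For all $r,b\in\Rm$, the map $I_m\colon\dot H^{r,b}\to H^{r+1/2,b}(\hG)$ is bounded. For $\phi\in C_c^\infty(M_1^\circ)$ and $u\in H^{r,b}(\hG)$ supported in $\G$, we have $\|\phi I_m^*u\|_{r+1/2,b}\le C\|u\|_{r,b}$.
\end{proposition}

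\begin{proof}
We may assume $\phi=1$ near $M$. Choose an open set $V\Subset M_1^\circ$ containing $\operatorname{supp}\phi$. By compactness, $e>0$ over $U\times V$ for a small neighborhood $U$ of $\G$. Let $\mathcal F^l$ consist of the classical Fourier integral operators of order $l-N/4$ associated with $\mathcal C$ whose kernels are compactly supported in $U\times V$, plus all smoothing operators. The kernel of $I_m$ is a smooth density on $Z$. Hence $\psi I_m\phi\in\mathcal F^0$, where $\psi\in C_c^\infty(U)$ equals $1$ near $\G$. It suffices to prove that
\begin{equation}\label{eq:FIO}
T\text{ and }T^*\text{ are bounded }H^{r,b}\to H^{r+1/2-l,b}\quad\text{for all }l,r\text{ and }T\in\mathcal F^l.
\end{equation}

The projections of $\mathcal C$ to $\G_1$ and to $T^*M_1^\circ\setminus0$ are submersions. In this situation \cite[Theorem 4.3.2]{Ho} gives $L^2$ continuity for operators of order $(\dim M_1-\dim\G_1)/4=\frac12-\frac N4$. This is \eqref{eq:FIO} for $b=0$.

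By Lemma \ref{lem:symbol}, the principal symbol of $QT$ is that of $T$ times $d\cdot e/|\zeta|$, and $e/|\zeta|$ is elliptic of degree one over $U\times V$. The symbol calculus therefore gives
\[
QT=T_1d+T_0,\qquad d\,T^*=T_2^*Q+T_3^*,
\]
with $T_1\in\mathcal F^{l+1}$, $T_0\in\mathcal F^l$ and $T_2,T_3\in\mathcal F^{l-1}$. Assume \eqref{eq:FIO} for $b=k$. If $F\in H^{r,k+1}(\hM)$, the first identity and \eqref{eq:step} give $TF,QTF\in H^{r+1/2-l,k}$. So $TF\in H^{r+1/2-l,k+1}$. If $u\in H^{r,k+1}(\hG)$, the second identity gives $d\,T^*u\in H^{r+3/2-l,k}$. So $T^*u\in H^{r+1/2-l,k+1}$ by \eqref{eq:step}. This proves \eqref{eq:FIO} for $b\in\mathbb N_0$. Duality gives the negative integers, and interpolation the rest.
\end{proof}

Proposition \ref{prop:bounded} follows from Propositions \ref{prop:weighted} and \ref{prop:forward} with $(r,b)=(\gamma/2,-\gamma/2)$.

\section{Tensor decompositions - Proof of Theorem \ref{thm:decomp}}\label{sec:decomp}

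We first prove a weighted Korn inequality for all $\gamma>-1$. Let $\d_0^s$ be the trace-free part of $\d^s$, acting on trace-free tensors.

\begin{lemma}\label{lem:korn}
Let $D$ be $\d^s$ or $\d_0^s$. If $q\in\Dd$ and $Dq\in L^2_{-\gamma}(M)$ as a distribution on $\hM$, then $q\in H_0^{1,-\gamma}$ and $\|q\|_{H_0^{1,-\gamma}}\le C\|Dq\|_{L^2_{-\gamma}}$.
\end{lemma}

\begin{proof}
Both operators have injective symbols, see \cite{DS}. A left parametrix, Lemma \ref{lem:calculus}(i) and Proposition \ref{prop:weighted} give $q\in H^{1,-\gamma}_0$. They also give the estimate up to a smoothing, hence compact, term. That term can be dropped if $D$ is injective on $\Dd$.

If $Dq=0$, then $q$ is smooth on $\hM$ and vanishes off $M$. For $D=\d^s$, the function $q(\dot c,\dots,\dot c)$ is constant along each geodesic, and every geodesic leaves $M$, so $q=0$. For $D=\d^s_0$ we use \cite[Theorem 1.3]{DS}: on a connected manifold, a trace-free conformal Killing tensor that vanishes on a hypersurface is zero.
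\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
By the lemma, $d^{-\gamma}D\colon H^{1,-\gamma}_0\to L^2_\gamma$ is injective with closed range. Testing against $C_c^\infty(M^\circ)$ identifies the orthogonal complement of the range. For $D=\d^s$ it consists of the divergence-free tensors. This gives the first decomposition, and also the second when $m=1$.

For $D=\d^s_0$, the complement among trace-free tensors consists of the tt tensors. For $m\ge2$, decomposing the trace-free part of $f$ therefore gives
\[
f=d^{-\gamma}\d^sq_0+\tilde f_m+L\lambda,
\]
with $q_0$ trace-free, $\tilde f_m$ tt and $\lambda\in L^2_\gamma(M;S^{m-2})$, all continuous in $f$. Since $L$ commutes with $d^{-\gamma}\d^s$, existence follows by induction on $m$, as in \cite{KM}.

For uniqueness, let $f=0$ and write $q'=q_0+Lq_1$ with $q_0$ trace-free. The trace-free part of the decomposition reads $d^{-\gamma}\d^s_0q_0+\tilde f_m=0$. So $q_0$ and $\tilde f_m$ vanish. Cancel the injective map $L$ and use induction again.
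\end{proof}

\section{Range characterization - Proof of Theorem \ref{thm:range}}\label{sec:range}

A parametrix for the normal operator recovers a tensor up to a potential that need not be supported in $M$. Following \cite{SU,St}, we correct this potential using its values outside $M$. The next lemma does so in every space of the scale.

\begin{lemma}\label{lem:exterior}
Let $m\ge1$, $v\in H^{r,b}(\hM;S^{m-1})$ and $G\in H^{r,b}(\hM;S^m)$, with $\d^sv=G$ off $M$. Then there is $\tilde v$, equal to $v$ off $M$, with $\|\tilde v\|_{r+1,b}\le C(\|G\|_{r,b}+\|v\|_{r,b})$.
\end{lemma}

\begin{proof}
Replacing $(v,G)$ by $(\chi v,\chi G+[\d^s,\chi]v)$, we may localize with a partition of unity. For a piece supported in $M^\circ$ take $\tilde v=0$. For a piece supported off $M$ take $\tilde v=v$ and use ellipticity.

Consider a piece supported in a collar chart. Absorb the Christoffel symbols into $G$, and view tensors as polynomials in $\eta\in\Rm^N$. The equation becomes $X_0v=G$ for $t<0$, where $X_0=\eta\cdot\partial_x$. For a constant vector $\theta$ put $V=\theta\cdot\partial_\eta$ and $D=\theta\cdot\partial_x$. Then $V^{j+1}X_0=X_0V^{j+1}+(j+1)DV^j$ and $V^mv=0$. So the following sum telescopes:
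\[
\sum_{j=0}^{m-1}\frac{(-1)^j}{(j+1)!}D^{m-1-j}X_0^jV^{j+1}(X_0v)=D^mv .
\]
Comparing coefficients in $\theta$, we get $\partial_x^\alpha v=D_\alpha G$ in $\{t<0\}$ for each $|\alpha|=m$, where $D_\alpha$ has constant coefficients and order $m-1$.

Let $\tilde v=Rv$, with $R$ a reflection of high order. By \eqref{eq:commute} and Lemma \ref{lem:reflection}, there are reflections $R_\alpha$ with
\[
\partial_x^\alpha\tilde v=R_\alpha\partial_x^\alpha v=R_\alpha D_\alpha G\in H^{r-m+1,b},\qquad|\alpha|=m.
\]
Also $\tilde v\in H^{r,b}$. Lemma \ref{lem:calculus}(i), applied to $\nabla^m$, gives $\tilde v\in H^{r+1,b}$ with the stated bound.
\end{proof}

\begin{proposition}\label{prop:regularity}
Let $F\in\Dd$ be an $m$-tensor with $I_mF\in H^{r+1/2,b}(\hG)$. Then $F=F'+\d^sq$ with $F'\in\dot H^{r,b}$ and $q\in\Dd$. If $F\in H^{r-1,b}$, one can arrange that
\begin{equation}\label{eq:apriori}
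\|F'\|_{r,b}\le C\big(\|I_mF\|_{r+1/2,b}+\|F\|_{r-1,b}\big).
\end{equation}
If $I_mF=0$, one can instead take $F'\in\Dd\cap C^\infty(\hM)$.
\end{proposition}

\begin{proof}
On $M_1^\circ$, the operator $\mathcal N=I_m^*I_m$ is classical pseudodifferential of order $-1$, and its symbol is injective on the kernel of the symbol of $\delta$ \cite{SU,SSU}. So $B\mathcal N+B'\delta=\mathrm{Id}$ modulo smoothing, for some properly supported $B\in\Psi^1$ and $B'\in\Psi^{-1}$. Let $E\in\Psi^{-1}$ be $\delta$ followed by a properly supported parametrix of $\delta\d^s$. Then $\delta(1-\d^sE)$ is smoothing and $\mathcal N\d^s=0$. This gives the identity of \cite{SSU},
\[
F=B\mathcal NF+\d^sEF+K_0F\quad\text{in }M_1^\circ,\qquad K_0\text{ smoothing}.
\]
For $m=0$ it holds with $E=0$. Take $\phi\in C_c^\infty(M_1^\circ)$ equal to $1$ near $M$. Then $F=G+\d^sv$ on $\hM$, where
\[
v=\phi EF,\qquad G=\phi BI_m^*(I_mF)+\phi K_0F-[\d^s,\phi]EF .
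\]
The last two terms of $G$ are smoothing in $F\in\Dd$. The first lies in $H^{r,b}$ by Proposition \ref{prop:forward}, with norm at most $C\|I_mF\|_{r+1/2,b}$.

Off $M$ we have $\d^sv=-G$. Moreover $v\in H^{r-k,b}$ for some $k\in\mathbb N_0$. Applying Lemma \ref{lem:exterior} $k+1$ times gives $\tilde v\in H^{r+1,b}$ equal to $v$ off $M$. Set $q=v-\tilde v$ and $F'=G+\d^s\tilde v$. Both are supported in $M$. If $F\in H^{r-1,b}$ we may take $k=0$, which gives \eqref{eq:apriori}.

If $I_mF=0$, then $G$ is smooth. The argument with $b=0$ shows that $v|_{\hM\setminus M}$ lies in every Sobolev space of that domain. We can then choose $\tilde v$ smooth.
\end{proof}

Let $\W_m^\perp$ be the space of distributions on $\hG$ that annihilate every $w\in C^\infty(\hG)$ whose pullback to $SM$ lies in $\W_m$.

\begin{theorem}\label{thm:general}
We have $I_m(\Dd)=\W_m^\perp$, and $I_m(\dot H^{r,b})=\W_m^\perp\cap H^{r+1/2,b}(\hG)$ for all $r,b\in\Rm$.
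\end{theorem}

\begin{proof}
We first show that $I_m(\dot H^{r,0})$ is closed in $H^{r+1/2}$. Let $F\in\dot H^{r,0}$ be orthogonal to the kernel of $I_m$ in that space. With $F'$ as in \eqref{eq:apriori}, the difference $F'-F$ lies in the kernel. Hence
\[
\|F\|_{H^r}\le\|F'\|_{H^r}\le C\big(\|I_mF\|_{H^{r+1/2}}+\|F\|_{H^{r-1}}\big).
\]
Closedness follows from Rellich's theorem.

Let $\mathcal R=I_m(\Dd)$. By Proposition \ref{prop:regularity}, $\mathcal R\cap H^{r+1/2}=I_m(\dot H^{r,0})$. So $\mathcal R$ meets each closed ball of each Sobolev space in a weakly compact set, which is then weak-$*$ closed in $\mathcal D'(\hG)$. The balls centered at $0$ are the polars of a basis of neighborhoods of $0$ in the Fr\'echet space $C^\infty(\hG)$. The Krein--\v Smulian theorem \cite[IV.6.4]{Sch} says that a subspace meeting all such polars in weak-$*$ closed sets is weak-$*$ closed.

Therefore $\mathcal R$ is the annihilator of the set of smooth $w$ with $\langle I_mF,w\rangle=0$ for all $F\in\Dd$. These are the $w$ with $I_m^*w=0$ on $M$, so $\mathcal R=\W_m^\perp$. The second assertion now follows from Propositions \ref{prop:forward} and \ref{prop:regularity}.
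\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
By \eqref{eq:firstintegrals}, condition (a) says that the zero extension of $u$ lies in $\W_m^\perp$. By Proposition \ref{prop:weighted}, $f\mapsto d^\gamma f$ is an isomorphism $L^2_\gamma\to\dot H^{\gamma/2,-\gamma/2}$. Theorem \ref{thm:general} shows that the range is $\W_m^\perp\cap\Hg$. This is closed in $\Hg$, so the open mapping theorem gives \eqref{eq:twosided}.
\end{proof}

\section{Kernel and stability - Proofs of Theorem \ref{thm:kernel} and Proposition \ref{prop:sharp}}\label{sec:kernel}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
(1) Such tensors lie in the kernel, since $H_0^{1,-\gamma}\subset\Dd$. Conversely, if $I_md^\gamma f=0$, Proposition \ref{prop:regularity} gives $d^\gamma f=h+\d^sq$ with $h\in\Dd\cap C^\infty(\hM)$ and $q\in\Dd$. Then $I_mh=0$, and $q\in H^{1,-\gamma}_0$ by Lemma \ref{lem:korn}.

(2) By s-injectivity, $h=\d^sq_1$ on $M$ with $q_1$ smooth and zero on $\partial M$. The same equation holds on $\hM$ for the zero extension of $q_1$. So $q_1\in H_0^{1,-\gamma}$ by Lemma \ref{lem:korn}, which identifies the kernel. By Theorem \ref{thm:decomp}, the norms of $f^s$ and $\fitt$ are comparable to the distance from $f$ to this kernel. Now apply \eqref{eq:twosided}.

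(3) Let $F=d^\gamma f$ and $a=\gamma/2$. Since $\delta f=0$, we have
\[
\delta(d\,F)=(\gamma+1)\,\iota_{\nabla d}F\qquad\text{in }M^\circ.
\]
This also holds on $\hM$. Indeed, inserting the cutoff $\eta(d/h)$ of Section \ref{sec:scale} creates an error bounded by $C|F|1_{d<h}$, which tends to zero in $L^1$.

On a surface, $\delta$ is elliptic on trace-free tensors of order $m\ge2$. So $F\in H^{a,b}$ implies $d\,F\in H^{a+1,b}$, and then $F\in H^{a,b+1}$ by \eqref{eq:step}. Starting from $b=-a$, we get $\|F\|_{a,b}\le C_b\|f\|_{L^2_\gamma}$ for every $b$. By Proposition \ref{prop:forward}, $u=I_mF$ satisfies $\|u\|_{a+1/2,b}\le C_b\|f\|_{L^2_\gamma}$. The case $b=0$ is one of the two bounds. For the other, part (2) and the Cauchy--Schwarz inequality give
\[
\|f\|_{L^2_\gamma}^2\le C\|u\|_{a+1/2,-a}^2\le C\|u\|_{a+1/2,0}\,\|u\|_{a+1/2,-2a}\le C'\|u\|_{a+1/2,0}\,\|f\|_{L^2_\gamma}.\qedhere
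\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(1) Sufficiency follows from \eqref{eq:twosided} and Lemma \ref{lem:calculus}(iv). For necessity, let $0\ne\varphi\in C_c^\infty(\{x^N>0\})$ have vanishing moments up to a high order. Put $F_h=\varphi(x/h)(\d x^1)^m$ for small $h>0$. We use either a chart centered at an interior point, or a chart centered at a boundary point with $x^N=d$. Set $\kappa=r+b$ in the first case and $\kappa=r$ in the second. We claim that
\begin{equation}\label{eq:bumps}
\|I_mF_h\|_{r,b}\asymp h^{(N+1)/2-\kappa}.
\end{equation}

In the boundary case, scaling gives $\|d^jF_h\|_{H^{r+j}}\le Ch^{N/2-r}$. So $\|F_h\|_{r,b}\le Ch^{N/2-r}$, by \eqref{eq:integer} with $k\ge b$. In the interior case, \eqref{eq:step} gives $\|F_h\|_{r,b}\asymp\|F_h\|_{H^{r+b}}\le Ch^{N/2-r-b}$ for integer $b$. The upper bound extends to all $b$ by log-convexity. Proposition \ref{prop:forward} now gives the upper bound in \eqref{eq:bumps}.

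After dilating the chart by $1/h$, the metric converges smoothly to the constant metric $g(0)$. Hence $h^{-N-1}\|I_mF_h\|_{L^2}^2$ tends to the squared norm of the Euclidean transform $(v^1)^mI_0\varphi$, which is positive. The lower bound in \eqref{eq:bumps} follows from $\|u\|_{L^2}^2\le\|u\|_{r,b}\|u\|_{-r,-b}$ and the upper bound for $(-r,-b)$.

Finally apply \eqref{eq:twosided} to $f=d^{-\gamma}F_h$, and compare \eqref{eq:bumps} for $(r,b)$ and for $(\frac{1+\gamma}2,-\frac\gamma2)$ as $h\to0$.

(2) Let $0\le w\in C_c^\infty(\G^\circ)$ be positive at, and supported very near, a geodesic entering at $(x,v)$. Then $I_m^*w(x)(v,\dots,v)>0$. So $I_m^*w\notin L^2_\gamma$ when $\gamma\le-1$. The functional $f\mapsto\langle I_md^\gamma f,w\rangle=(f,I_m^*w)_{L^2_\gamma}$ is therefore unbounded.
\end{proof}

\section{Explicit range conditions - Proof of Proposition \ref{prop:explicit}}\label{sec:explicit}

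\subsection{Simple surfaces}

The even and odd parts in $v$ of a first integral are first integrals. Those of parity opposite to $m$ all belong to $\W_m$, and $u$ annihilates them exactly when it has the parity of $m$.

A first integral with the parity of $m$ lies in $\W_m$ exactly when its Fourier modes $w_k$ vanish for $|k|\le m$. Write $X=\eta_++\eta_-$, where $\eta_\pm$ shift the index by $\pm1$. Then $\sum_{k\ge m+2}w_k$ and $\sum_{k\le-m-2}w_k$ are separately first integrals. So (a) amounts to the parity condition, together with orthogonality to all smooth first integrals having only modes $k>m$ and to their conjugates.

It remains to identify the boundary values of these first integrals. They clearly have the stated properties. Conversely, let $w\in C^\infty(\partial SM)$ be as in the statement. By \cite{PU05}, a smooth function on $\partial SM$ invariant under the scattering relation extends to a smooth first integral, again denoted $w$. The function $w^-=\sum_{k\le m}w_k$ vanishes on $\partial SM$, and $Xw^-$ has only the modes $m$ and $m+1$. By s-injectivity \cite{PSU13}, $w^-$ has finitely many modes. A lowest nonzero mode would solve the Cauchy--Riemann equation $\eta_-w_k=0$ with zero boundary values, which is impossible. So $w^-=0$.

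\subsection{Euclidean balls}

If (a) holds, then $u=I_mF$ with $F\in\Dd$, by Theorem \ref{thm:general}. We take
\begin{equation}\label{eq:moments}
U_k(\xi,v)=\int F_x(v,\dots,v)(x\cdot\xi)^k\,\d x,
\end{equation}
in the sense of distributions.

Conversely, assume that the $U_k$ exist, and let $w\in\W_m$. Let $\pi_K$ be the orthogonal projection in $L^2(M)$ onto polynomials of degree $\le K$. Averaging over the chords of direction $v$ is also an orthogonal projection. In coordinates $x=y+tv$ it sends $y^\alpha t^{2j}$ to $y^\alpha(1-|y|^2)^j/(2j+1)$, and odd powers of $t$ to zero. So it commutes with $\pi_K$. Hence $\pi_Kw$, with $\pi_K$ acting in $x$, belongs to $\W_m$.

Choose $F\in C_c^\infty(M^\circ;S^m)$ satisfying \eqref{eq:moments} for $k\le K$. On almost every $v^\perp$, the functions $u$ and $I_mF$ have the same moments up to order $K$. Therefore $\langle u,\pi_Kw\rangle=\langle I_mF,\pi_Kw\rangle=0$.

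By Jackson's theorem, $\|(w-\pi_Kw)(\cdot,v)\|_{L^2}=O(K^{-\infty})$ uniformly in $v$. The sup norm of a polynomial of degree $K$ is at most $CK^C$ times its $L^2$ norm. So $\pi_Kw\to w$ uniformly, and $\langle u,w\rangle=0$.

\subsection{The disk}

By \cite[Theorem 1]{MMZ}, for every $\gamma>-1$ there is an orthonormal basis $\widehat Z^\gamma_{n,l}$ ($0\le l\le n$) of $L^2_\gamma(\Dm)$ with $I_0d^\gamma\widehat Z^\gamma_{n,l}=\sigma_{n,l}\psi_{n,l}^{\gamma,+}$, where
\begin{equation}\label{eq:sigma}
\sigma_{n,l}^2=2^{2\gamma+2}\pi\binom nl\frac{\Gamma(n-l+\gamma+1)\Gamma(l+\gamma+1)}{\Gamma(n+2\gamma+2)}\asymp\frac{(1+\min(l,n-l))^\gamma}{(n+1)^{1+\gamma}}.
\end{equation}
The last comparison is Stirling's formula. Let $\theta$ be the direction angle, which is constant along lines, and let $m'=\lfloor m/2\rfloor$. The bases satisfy $e^{2i\theta}\psi^{\gamma,+}_{n,k}=\psi^{\gamma,+}_{n,k-1}$ and $\psi^{\gamma,-}_{n,k}=e^{i\theta}\psi^{\gamma,+}_{n,k}$. As in \cite{KM}, it follows that
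\[
I_md^\gamma\big(\widehat Z^\gamma_{n,l}\,\d z^{m-j}\d\bar z^j\big)=\sigma_{n,l}\,\psi^{\gamma,\pm}_{n,\,l+j-m'},\qquad0\le j\le m.
\]
The indices $k=l+j-m'$ that occur fill the band $-m'\le k\le n+m-m'$.

If $u$ has coefficients only in this band, it is an $L^2_{\gamma,\pm}$-limit of elements of the range, so it satisfies (a). For $k$ outside the band, $\mu^{-2\gamma-1}\psi_{n,k}^{\gamma,\pm}$ is a polynomial in $s$ times a power of $e^{i\theta}$. It is thus a smooth first integral annihilating the range, so it belongs to $\W_m$. Hence (a) forces $u_{n,k}=0$.

Finally, the tensors displayed above form an orthogonal basis of $L^2_\gamma(\Dm;S^m)$, with norms comparable to $1$. For $u$ satisfying (a), minimizing over preimages one coefficient at a time gives
\[
\inf\big\{\|f\|^2_{L^2_\gamma}\ \big|\ I_md^\gamma f=u\big\}\asymp\sum_{n,k}|u_{n,k}|^2\Big(\sum_l\sigma_{n,l}^2\Big)^{-1},
\]
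where $l$ runs over $[0,n]\cap[k+m'-m,k+m']$ and $\inf\emptyset=\infty$. Since $|l-k|\le m$, \eqref{eq:sigma} shows that the right side is comparable to the series in \eqref{eq:disk}. By Theorem \ref{thm:range}, the left side is comparable to $\|u\|_{\Hg}^2$. \qed

\end{document}
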